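\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Rotating polygons of vortex patches]{Rotating polygons of vortex patches by a contraction in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Garc\'ia's theorem that the regular polygon of $N$ point vortices can be desingularized into $N$ rigidly rotating patches. One argument covers the Euler equations and the $(\mathrm{SQG})_\beta$ equations with $\beta\in(0,1)$. The boundary of a patch is sought as a continuous polar graph on which the relative stream function is constant. A pointwise inequality for the kernel makes this a contraction problem in the uniform norm. The boundary is then of class $C^1$ because it is a regular level curve.
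\end{abstract}

\maketitle

\section{Introduction}

This note concerns $N$ small patches that sit at the vertices of a regular polygon and turn rigidly about its center. They solve the active scalar equation
\begin{equation}\label{gSQG}
\partial_t\theta+v\cdot\nabla\theta=0,\qquad v=-\nabla^\perp(K_\beta*\theta),\qquad \theta(0,\cdot)=\theta_0,
\end{equation}
in the plane, where $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
K_0(x)=-\frac1{2\pi}\log|x|,\qquad K_\beta(x)=\frac{C_\beta}{2\pi|x|^\beta}\quad\text{for }\beta\in(0,1).
\]
The value of the normalizing constant $C_\beta>0$ plays no role below. For $\beta=0$ these are the Euler equations in vorticity form. For $\beta>0$ they are the generalized surface quasi-geostrophic equations $(\mathrm{SQG})_\beta$ of \cite{CFMR}.

Rotating patches near point vortices have been obtained in two ways. The first is variational. It was used by Turkington \cite{T} for the Euler equations, and by Godard-Cadillac, Gravejat and Smets \cite{GGS} for $(\mathrm{SQG})_\beta$, where the connectedness of the patches is left open. The second is perturbative. For the Euler equations see Wan \cite{W} and, in bounded domains, Long, Wang and Zeng \cite{LWZ}. For $\beta\in[0,1)$, Hmidi and Mateu \cite{HM} constructed vortex pairs by desingularizing the contour dynamics equation, and Garc\'ia \cite{G} adapted their method to the polygon. Hassainia and Wheeler \cite{HW} extended it to general nondegenerate configurations, and Cao, Qin, Zhan and Zou \cite{CQZZ} treated $\beta\in[1,2)$. A recent account is given in \cite{Gs}.

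The proofs in \cite{HM,G,HW} apply the implicit function theorem to a conformal parametrization in H\"older spaces. This requires the differentiability of nonlinear singular integrals in those spaces. For $\beta>0$ it also requires computing and estimating the spectrum of the linearized operator in terms of Gamma functions. Our purpose is to prove the main result of \cite{G} without these ingredients. We identify $\R^2$ with $\C$ and write $\zeta=e^{2\pi i/N}$.

\begin{theo}\label{main}
Let $\beta\in[0,1)$, $l\in\R\setminus\{0\}$ and $N\ge2$. There is $\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ one can find $\Omega(\eps)\in\R$ and a bounded simply connected domain $D^\eps$ of class $C^1$, with center of mass $l$, for which
\begin{equation}\label{theta0}
\theta_0=\frac1{\pi\eps^2}\sum_{m=0}^{N-1}\one_{\zeta^mD^\eps}
\end{equation}
generates the rotating solution $\theta(t,x)=\theta_0(e^{-i\Omega(\eps)t}x)$ of \eqref{gSQG}.

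Moreover, the $N$ patches have disjoint closures, and
\[
D^\eps=l+\eps\{re^{i\varphi}:0\le r<\rho_\eps(\varphi)\}.
\]
As $\eps\to0$ one has $\|\rho_\eps-1\|_\infty=O(\eps^{1+\beta})$ and $\|\rho_\eps'\|_\infty\to0$, and $\Omega(\eps)$ tends to the angular velocity $\Omega_0>0$ of the point vortex polygon.
\end{theo}

The first paragraph is Theorem 1.1 of \cite{G}. The H\"older regularity that the proof in \cite{G} provides is recovered in Remark \ref{holder}.

Let us describe the argument. We ask that the relative stream function be constant on $\partial D^\eps$. This condition involves no derivative of the boundary, so it makes sense for a continuous polar graph. We write the graph as $\rho^3=1+3u$ with $u$ even. The center of mass is then exactly $l$ if and only if $u$ is orthogonal to the cosine. After rescaling, the equation reads
\[
\lambda u=\kappa*u+a\cos+R_\eps(u,a).
\]
Here $\kappa$ is the kernel restricted to the unit circle, $\lambda=\int\kappa\cos$, the number $a$ is a multiple of $\Omega$, and $R_\eps$ is small with small Lipschitz constant. The main observation is that, with a suitable normalization of the kernel and for all $\beta$ at once,
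\[
\cos s\le\kappa(s)\le\frac{\cos s}{1-\cos s}.
\]
Integration gives $\|\kappa-\cos\|_{L^1}<\lambda$. Since $\kappa*u=(\kappa-\cos)*u$, the equation can be solved by direct iteration in the uniform norm. No linear operator has to be inverted and no Fourier series is needed. Besides calculus and basic integration theory, we use only Banach's fixed point theorem.

Several ingredients are borrowed. The level set formulation is classical and appears in \cite{T,GGS,LWZ}. Polar graphs are used in \cite{W}, and our parametrization imitates the choice $\rho^2=1+2u$, which makes the area linear (see \cite{Gs}). Adjusting $\Omega$ to remove the first mode is an idea of \cite{HM,G}. Huang and Tong \cite{HT} constructed a touching dipole by a different fixed point scheme for the boundary, and the regularity of a boundary is read off from the stream function in, for example, \cite{P}. Subtracting a trigonometric polynomial from a convolution kernel is the classical device behind the Bohr--Favard inequalities. What we have not found elsewhere is Lemma \ref{key}, which replaces the spectral analysis of \cite{HH,HM,HXX}, and the resulting construction among continuous graphs.

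Section \ref{points} recalls the point vortex polygon. Section \ref{disc} contains two lemmas about the circular patch, and Section \ref{polygon} proves Theorem \ref{main}.

\section{Point vortex model}\label{points}

This section only identifies the limit $\Omega_0$. For every $\beta\in[0,1)$,
\begin{equation}\label{grad}
\nabla K_\beta(x)=-c_\beta\frac{x}{|x|^{2+\beta}},
\end{equation}
with $c_0=1/(2\pi)$ and $c_\beta=\beta C_\beta/(2\pi)$ for $\beta>0$. Point vortices of unit strength move according to $z_m'=-i\sum_{k\ne m}\nabla K_\beta(z_m-z_k)$. The following fact is well known.

\begin{pro}
The points $z_m(t)=e^{i\Omega_0t}\zeta^ml$, $0\le m\le N-1$, solve this system for
\begin{equation}\label{Omega0}
\Omega_0=-\frac1l\sum_{m=1}^{N-1}\nabla K_\beta\big((1-\zeta^m)l\big)=\frac{c_\beta}{2|l|^{2+\beta}}\sum_{m=1}^{N-1}|1-\zeta^m|^{-\beta}.
\end{equation}
\end{pro}

\begin{proof}
By rotation invariance it suffices to check the equation for $z_0$ at $t=0$, which is the first equality. The second holds because the imaginary parts cancel under $m\mapsto N-m$, and $\operatorname{Re}(1-\zeta^m)=|1-\zeta^m|^2/2$.
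\end{proof}

\section{Circular patch}\label{disc}

Here we collect what is needed about the potential of the unit disc $\D$. Let $B$ be the closed disc of radius $2$ about the origin. Integrals in an angular variable are taken over $[-\pi,\pi]$, and $\|\cdot\|$ is the uniform norm of $2\pi$-periodic functions.

We normalize the kernel as
\[
K(x)=\int_{|x|^2/2}^1\tau^{-1-\beta/2}\,d\tau,\qquad\text{so that}\qquad \nabla K(x)=-2^{1+\beta/2}\frac{x}{|x|^{2+\beta}}.
\]
Put $A=2^{-1-\beta/2}c_\beta>0$. Comparing gradients with \eqref{grad} shows that, for each $\eps>0$,
\begin{equation}\label{scaling}
K_\beta(\eps x)=A\eps^{-\beta}K(x)+\text{const}.
\end{equation}
From now on there is no need to distinguish $\beta=0$ from $\beta>0$.

Since $\beta<1$, both $K$ and $\nabla K$ are locally integrable. The convolution of a locally integrable function with a bounded function of compact support is continuous. Hence $K*\one_E\in C^1(\R^2)$, with gradient $\nabla K*\one_E$, for every bounded measurable set $E$. Let $U=K*\one_\D$. For $E\subset B$, the absolute continuity of the integral of $|K|+|\nabla K|$ on the disc of radius $4$ gives
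\begin{equation}\label{C1}
\|K*\one_E-U\|_{C^1(B)}\to0\quad\text{as }|E\triangle\D|\to0.
\end{equation}
Finally, set
\[
\kappa(s)=K(1-e^{is})=\int_{1-\cos s}^1\tau^{-1-\beta/2}\,d\tau,\qquad \lambda=\int\kappa(s)\cos s\,ds,\qquad \mu=\int\kappa(s)\,ds.
\]

\begin{lem}\label{circle}
The even function $\kappa$ is integrable, and
\begin{gather}
\lim_{d\to0}\int\sup_{|p-1|,\,|r-1|\le d}\big|rK(p-re^{is})-\kappa(s)\big|\,ds=0,\label{dom}\\
\nabla U(e^{i\varphi})=-\lambda e^{i\varphi}.\label{gradU}
\end{gather}
\end{lem}

\begin{proof}
For $p,r\in[\frac12,\frac32]$ and $|s|\le\pi$,
\[
9\ge|p-re^{is}|^2=(p-r)^2+4pr\sin^2(s/2)\ge s^2/\pi^2.
\]
Thus $|K(p-re^{is})|\le C|s|^{-\gamma}$ for any fixed $\gamma\in(\beta,1)$. So $\kappa$ is integrable, and \eqref{dom} follows by dominated convergence. For $p>1$ the divergence theorem gives
\[
\partial_1U(p)=-\int K(p-e^{is})\cos s\,ds,
\]
which tends to $-\lambda$ as $p\downarrow1$. As $U$ is radial and $C^1$, this proves \eqref{gradU}.
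\end{proof}

We shall work in the Banach space
\[
X=\Big\{u\in C(\R/2\pi\mathbb Z;\R):\ u\text{ is even and }\int u(s)\cos s\,ds=0\Big\}
\]
with the uniform norm. We write $\kappa*u(\varphi)=\int\kappa(\varphi-s)u(s)\,ds$.

\begin{lem}\label{key}
One has $0<\mu<\lambda$. If $u\in X$, then $\kappa*u\in X$ and $\|\kappa*u\|\le\mu\|u\|$.
\end{lem}

\begin{proof}
For $w>0$, $w\ne1$, comparison of the integrands gives
\[
1-w=\int_w^1d\tau<\int_w^1\tau^{-1-\beta/2}\,d\tau<\int_w^1\tau^{-2}\,d\tau=\frac{1-w}{w}.
\]
(For $w>1$, both the order of the integrands and the orientation are reversed.) Taking $w=1-\cos s$, we find that for almost every $s$
\[
\kappa(s)>\cos s\qquad\text{and}\qquad(1-\cos s)\,\kappa(s)<\cos s.
\]
Integrating the first inequality gives $\mu=\int|\kappa-\cos|>0$. Integrating the second gives $\mu-\lambda<0$.

A function $u\in X$ is orthogonal to both sine and cosine, so $\cos*\,u=0$. Therefore
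\[
\|\kappa*u\|=\|(\kappa-\cos)*u\|\le\mu\|u\|.
\]
Also $\kappa*u$ is continuous and even, and $\cos*\,(\kappa*u)=\kappa*(\cos*\,u)=0$. Hence $\kappa*u\in X$.
\end{proof}

For the Euler equations, for instance, $\kappa(s)=-\log(1-\cos s)$ and $\mu/\lambda=\log2$.

\section{Vortex patch polygon for Euler and $(\mathrm{SQG})_\beta$ equations}\label{polygon}

In this section we derive the equation for the boundary, estimate its nonlinear part and solve it. Given $\theta_0$ as in \eqref{theta0} and $\Omega\in\R$, the relative stream function is
\[
\Psi=K_\beta*\theta_0+\frac\Omega2|x|^2\in C^1(\R^2).
\]

\begin{lem}\label{level}
If $D^\eps$ is a bounded $C^1$ domain and $\Psi$ is constant on $\partial D^\eps$, then $\theta_0(e^{-i\Omega t}x)$ solves \eqref{gSQG}.
\end{lem}

\begin{proof}
Since $\Psi(\zeta x)=\Psi(x)$, the function $\Psi$ equals the same constant $c$ on the boundary of every patch. Let $v_0$ be the velocity generated by $\theta_0$. Then $v_0-\Omega x^\perp=-\nabla^\perp\Psi$ is tangent to these boundaries, which is the equation for rotating patches used in \cite{G}. Moreover, for $\chi\in C_c^\infty(\R^2)$,
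\[
\int_{\zeta^mD^\eps}(v_0-\Omega x^\perp)\cdot\nabla\chi\,dx=\int_{\zeta^mD^\eps}\operatorname{div}\big((\Psi-c)\nabla^\perp\chi\big)\,dx=0.
\]
So $\operatorname{div}\big(\theta_0(v_0-\Omega x^\perp)\big)=0$ in the sense of distributions. This is \eqref{gSQG} written in the rotating frame.
\end{proof}

For $u\in X$ with $\|u\|\le\frac14$, define
\[
\rho_u=(1+3u)^{1/3},\qquad E_u=\{re^{i\varphi}:0\le r<\rho_u(\varphi)\},\qquad D^\eps=l+\eps E_u.
\]
Then $|\rho_u-1|\le2\|u\|$, so $E_u\subset B$. The domain $E_u$ is star-shaped, hence simply connected. The center of mass of $D^\eps$ is $l$, because
\[
\int_{E_u}x\,dx=\frac13\int\rho_u^3(\varphi)e^{i\varphi}\,d\varphi=\int u(\varphi)e^{i\varphi}\,d\varphi=0.
\]

We always assume $0<\eps<|(1-\zeta)l|/8$. The patches $\zeta^mD^\eps$ then have disjoint closures, and the points $b_m=(1-\zeta^m)l/\eps$ satisfy $|b_m|>8$ for $1\le m\le N-1$. The influence of the other patches on $D^\eps$ is described by the smooth kernel
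\[
H_\eps(x,y)=\sum_{m=1}^{N-1}\big[K(b_m+x-\zeta^my)-K(b_m)\big],\qquad x,y\in B.
\]
Since $|x-\zeta^my|\le|b_m|/2$ and $|\nabla K(z)|=C|z|^{-1-\beta}$, we have
\begin{equation}\label{H}
|H_\eps|+|\nabla_xH_\eps|\le C\eps^{1+\beta}\quad\text{on }B\times B.
\end{equation}

We replace the unknown $\Omega$ by $a$, where $\Omega=Aa/(\pi l\eps^{1+\beta})$. By \eqref{scaling}, for $x\in B$,
\[
\Psi(l+\eps x)=\frac{A}{\pi\eps^\beta}\,\Phi_{u,a}(x)+\text{const},
\]
where
\[
\Phi_{u,a}(x)=\int_{E_u}\big[K(x-y)+H_\eps(x,y)\big]\,dy+a\Big(x_1+\frac{\eps}{2l}|x|^2\Big).
\]
Hence $\Psi$ is constant on $\partial D^\eps$ as soon as
\begin{equation}\label{F}
F_\eps(u,a)(\varphi):=\Phi_{u,a}\big(\rho_u(\varphi)e^{i\varphi}\big)-U(1)=0\quad\text{for all }\varphi.
\end{equation}
The function $F_\eps(u,a)$ is continuous. It is also even, because $E_u$ is symmetric about the real axis and $H_\eps(\bar x,\bar y)=H_\eps(x,y)$, as one sees by changing $m$ into $N-m$. We define the remainder $R_\eps$ by
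\begin{equation}\label{R}
F_\eps(u,a)=\kappa*u-\lambda u+a\cos+R_\eps(u,a).
\end{equation}

Give $X\times\R$ the norm $\|u\|+|a|$, and let $\mathcal B_\delta$ be its closed ball of radius $\delta\le\frac14$ about the origin. Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in $\eps\le\delta$, in the points of $\mathcal B_\delta$ and in all other variables. By \eqref{C1} and \eqref{H}, $\|\Phi_{u,a}-U\|_{C^1(B)}=o(1)$. Together with \eqref{gradU} and the uniform continuity of $\nabla U$ on $B$, this gives
\begin{equation}\label{gradPhi}
\nabla\Phi_{u,a}(re^{i\varphi})=-\lambda e^{i\varphi}+o(1)\qquad\text{for }|r-1|\le2\delta.
\end{equation}

\begin{pro}\label{rem}
One has $\|R_\eps(0,0)\|\le C\eps^{1+\beta}$. For $\eps\le\delta$, the map $R_\eps$ is Lipschitz on $\mathcal B_\delta$ with a constant $\eta(\delta)$ that is independent of $\eps$ and tends to $0$ as $\delta\to0$.
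\end{pro}

\begin{proof}
Since $U$ is radial, $R_\eps(0,0)(\varphi)=\int_\D H_\eps(e^{i\varphi},y)\,dy$. The first claim follows from \eqref{H}.

Take $(u,a),(\tilde u,\tilde a)\in\mathcal B_\delta$. Write $h=u-\tilde u$, $\rho=\rho_u$, $\tilde\rho=\rho_{\tilde u}$ and $\tilde z=\tilde\rho(\varphi)e^{i\varphi}$. Pointwise,
\begin{equation}\label{rho}
\rho-\tilde\rho=\frac{3h}{\rho^2+\rho\tilde\rho+\tilde\rho^2}=(1+o(1))h.
\end{equation}
Changing in turn the point of evaluation, the domain and the parameter $a$, we get $F_\eps(u,a)(\varphi)-F_\eps(\tilde u,\tilde a)(\varphi)=I_1+I_2+I_3$, with
\begin{align*}
I_1&=\int_{\tilde\rho(\varphi)}^{\rho(\varphi)}e^{i\varphi}\cdot\nabla\Phi_{u,a}(re^{i\varphi})\,dr,\\
I_2&=\int\!\!\int_{\tilde\rho(s)}^{\rho(s)}\big[K(\tilde z-re^{is})+H_\eps(\tilde z,re^{is})\big]\,r\,dr\,ds,\\
I_3&=(a-\tilde a)\Big(\tilde\rho(\varphi)\cos\varphi+\frac\eps{2l}\tilde\rho(\varphi)^2\Big).
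\end{align*}
Here the dot is the Euclidean scalar product. By \eqref{gradPhi} and \eqref{rho},
\[
I_1=-\lambda h(\varphi)+o(1)\|h\|.
\]
In $I_2$ we have $K(\tilde z-re^{is})=K\big(\tilde\rho(\varphi)-re^{i(s-\varphi)}\big)$, and both $\tilde\rho(\varphi)$ and $r$ lie within $2\delta$ of $1$. By \eqref{dom} and \eqref{H}, replacing the whole integrand by $\kappa(s-\varphi)$ causes an error $o(1)\|\rho-\tilde\rho\|$. Using \eqref{rho} again,
\[
I_2=\kappa*h(\varphi)+o(1)\|h\|.
\]
Finally, $I_3=(a-\tilde a)(\cos\varphi+o(1))$. The three main terms add up to the linear part of \eqref{R}, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} For a continuous even function $f$, let $P(f)=\frac1\pi\int f\cos$. Then $|P(f)|\le2\|f\|$ and $f-P(f)\cos\in X$. Define $T_\eps:\mathcal B_\delta\to X\times\R$ by
\[
T_\eps(u,a)=\Big(\frac1\lambda\big[\kappa*u+R-P(R)\cos\big],\ -P(R)\Big),\qquad R=R_\eps(u,a).
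\]
By \eqref{R}, a fixed point of $T_\eps$ solves \eqref{F}. By Lemma \ref{key} and Proposition \ref{rem}, for $\eps\le\delta$ the map $T_\eps$ is Lipschitz with constant
\[
k=\frac\mu\lambda+\Big(\frac3\lambda+2\Big)\eta(\delta),
\]
and $T_\eps(0,0)$ has norm at most $C\eps^{1+\beta}$. Since $\mu<\lambda$, we can fix $\delta$ so that $k<1$. For small $\eps$ we have $C\eps^{1+\beta}\le(1-k)\delta$, so $T_\eps$ is a contraction of $\mathcal B_\delta$ into itself. Its fixed point $(u_\eps,a_\eps)$ satisfies
\begin{equation}\label{size}
\|u_\eps\|+|a_\eps|\le\frac{C\eps^{1+\beta}}{1-k}.
\end{equation}
This defines $D^\eps$ and $\Omega(\eps)$, and $\rho_\eps=\rho_{u_\eps}$ satisfies $\|\rho_\eps-1\|=O(\eps^{1+\beta})$.

\smallskip
\emph{Regularity.} The function $g(r,\varphi)=\Phi_{u_\eps,a_\eps}(re^{i\varphi})$ is $C^1$, and it equals $U(1)$ on the graph of $\rho_\eps$. By \eqref{size} we may apply \eqref{gradPhi} with a radius $O(\eps)$ in place of $\delta$. Thus $\partial_rg\to-\lambda\ne0$ and $\partial_\varphi g\to0$ uniformly on the graph as $\eps\to0$. For small $\eps$, the implicit function theorem in two variables shows that near each point of the graph the level set $\{g=U(1)\}$ is the graph of a $C^1$ function of $\varphi$. Being continuous, $\rho_\eps$ coincides locally with that function. Hence $\rho_\eps\in C^1$, and
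\begin{equation}\label{rhoprime}
\rho_\eps'(\varphi)=-\frac{\partial_\varphi g}{\partial_rg}\big(\rho_\eps(\varphi),\varphi\big)
\end{equation}
tends to $0$ uniformly. So $D^\eps$ is a $C^1$ domain, and Lemma \ref{level} gives the rotating solution.

\smallskip
\emph{Angular velocity.} Since $\Psi$ is constant on $\partial D^\eps$, we have $\int_{D^\eps}\nabla\Psi\,dx=0$. The contribution of $D^\eps$ acting on itself vanishes because $\nabla K_\beta$ is odd. The center of mass being $l$, what remains is
\[
\Omega(\eps)\,l\,|D^\eps|=-\frac1{\pi\eps^2}\sum_{m=1}^{N-1}\int_{D^\eps}\int_{D^\eps}\nabla K_\beta(x-\zeta^my)\,dy\,dx.
\]
As $\eps\to0$, the set $D^\eps$ shrinks to $l$ and $|D^\eps|/(\pi\eps^2)\to1$. By \eqref{Omega0}, $\Omega(\eps)\to\Omega_0$.
\end{proof}

\begin{rem}\label{holder}
The boundary is in fact of class $C^{2-\beta}$ if $\beta>0$, and of class $C^{1+\alpha}$ for every $\alpha<1$ if $\beta=0$. Indeed, let $x,x'\in B$ with $d=|x-x'|\le1$. Splitting the integral at $|x-y|=2d$ gives
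\[
\int_B|\nabla K(x-y)-\nabla K(x'-y)|\,dy\le C\int_0^{3d}r^{-\beta}\,dr+Cd\int_d^4r^{-1-\beta}\,dr.
\]
So $\nabla\Phi_{u_\eps,a_\eps}$ is H\"older continuous with exponent $1-\beta$ if $\beta>0$, and with every exponent $\alpha<1$ if $\beta=0$. By \eqref{rhoprime}, the same holds for $\rho_\eps'$.
\end{rem}

\end{document}
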